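\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem*{define*}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\kb}{\bar{k}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\num}{num}

\title{The common theory of function fields of complex curves is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
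We show that no algorithm decides whether a sentence in the language of rings
holds in the function field of every complex curve.
The set of these sentences is not even recursively enumerable.
The same is true over every algebraically closed field of characteristic zero,
and for real curves without real points.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero.
We prove that the first-order theory of the class of function fields of curves over $k$
is undecidable and has no recursive axiomatization.

Most kinds of function fields are known to have undecidable theories.
R.~Robinson (\cite{robinson}) treated $K(t)$ for a formally real field $K$,
and Rumely (\cite{rumely}) treated global fields, both one at a time and as a class.
For positive characteristic, see Duret (\cite{duret})
and Eisentr\"ager and Shlapentokh (\cite{es}).
Over $\C$, even the existential theory is undecidable
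as soon as the transcendence degree is at least two,
by Kim and Roush (\cite{kim-roush}) and Eisentr\"ager (\cite{eisentraeger}).

Complex curves have resisted these methods; see the survey \cite{koenigsmann}.
Their function fields have trivial Brauer group,
so the usual definitions of valuations by norm forms and quadratic forms are not available.
Scanlon (\cite{scanlon}) showed that certain structures definable in $\C(t)$,
built from isogenies of elliptic curves, are in fact decidable.
Recently Conant, Freitag, Terry and Ye (\cite{cfty}) proved that $\C(t)$ is unstable,
and Dembner and Franklin (\cite{dembner-franklin}) proved that it has the strict order property.
These properties do not imply undecidability.

There are two decision problems here: one for a fixed curve, and one for all curves together.
We settle the second.
\emph{We do not settle the first}; in particular, we do not determine whether $\C(t)$ is decidable.
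Our proof uses curves of unbounded degree over the projective line.

\subsection{Definitions}

All formulas are in the language $\{0,1,+,-,\cdot\}$ of rings, without parameters.
Throughout, $k$ is a field of characteristic zero
which is either algebraically closed or real closed,
and $\kb$ is its algebraic closure.
We let $\N=\{0,1,2,\dots\}$.

\begin{define*}
A \emph{curve} is always smooth, projective and geometrically connected.
A \emph{function field} over $k$ is the field $F=k(Y)$ of a curve $Y$ over $k$.
For an extension $K$ of $k$, we write $F_K=K(Y)$.
A function field $F$ is a \emph{quadratic tower} over a function field $F_0$
if it is obtained from $F_0$ by finitely many successive quadratic extensions.
\end{define*}

\begin{define*}
The \emph{theory} $\Th(\calK)$ of a class $\calK$ of fields
is the set of sentences true in every member of $\calK$.
It is \emph{hereditarily undecidable}
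if each of its deductively closed subsets is undecidable.
\end{define*}

The consequences of a recursive set of axioms are recursively enumerable (r.e.).
Hence a theory which is not r.e.\ cannot be recursively axiomatized.

\subsection{Overview}

The following is proved in section~\ref{sec-undec}.

\begin{theorem*}
Let $F_0$ be a function field over $k$.
Let $\calK$ be any class of function fields over $k$
which contains all quadratic towers over $F_0$.
Then $\Th(\calK)$ is hereditarily undecidable and is not r.e.
\end{theorem*}

For example, $\calK$ can consist of all function fields over $\C$ or over $\bar\Q$,
or of all finite extensions of one of them.
Taking for $F_0$ the function field of the real conic $x^2+y^2+1=0$,
we also get the class of function fields of real curves without real points.

In section~\ref{sec-curves} we fix a one-parameter family of curves $X_c$ of genus two.
To a function field $F=k(Y)$ we attach the set $A(F)$ of parameters $c$
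for which $Y$ dominates $X_c$.
This set is always finite.
The main work is in section~\ref{sec-adding}, where we show that $A(F)$ can be prescribed:
a sufficiently general quadratic extension which adds one given element to $A(F)$ adds no other.
In section~\ref{sec-undec} we define $A(F)$ by a formula
and use it to encode finite graphs and initial segments of $\N$.

Encoding a graph by the solvability of equations in a field
goes back to Fried and Koll\'ar (\cite{fried-kollar}).
Miller, Poonen, Schoutens and Shlapentokh (\cite{mpss}) do this with curves of genus at least two,
adding a transcendental for each vertex.
Here the field has to remain finitely generated of transcendence degree one.
The principle that a general curve acquires no unexpected points
is familiar from Graber, Harris, Mazur and Starr (\cite{ghms}).
We prove the instance we need directly,
using traces and products of differentials in the manner of Mumford (\cite{mumford}).
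Defining the constants by a curve without non-constant points is a standard device;
see for instance \cite{duret}.

\section{A family of curves of genus two}\label{sec-curves}

\subsection{Maps to curves of genus two}

We use two classical facts.
The first is the theorem of de Franchis and Severi (see \cite{kani}).

\begin{prop}\label{severi}
Over an algebraically closed field of characteristic zero,
a given curve dominates only finitely many curves of genus at least two, up to isomorphism.
\end{prop}

\begin{prop}\label{constructible}
Let $(C_s)$ and $(C'_s)$ be smooth projective families of curves over a variety $S$ over $\kb$,
where $C'_s$ has genus two.
There is a constructible subset of $S$ whose geometric points are exactly those $s$
for which a non-constant morphism $C_s\to C'_s$ exists.
\end{prop}

\begin{proof}
By the Hurwitz formula, the degree of such a morphism is less than the genus of $C_s$.
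The morphisms of a given degree form a scheme of finite type over $S$.
Now apply Chevalley's theorem.
\end{proof}

\subsection{Choice of the family}

\begin{define}
Let $B$ be a set of five integers and put $g(T)=\prod_{b\in B}(T-b)$.
For $c\notin B$ in a field of characteristic zero, put
\[
  f_c(T)=g(T)(T-c),
\]
and let $X_c$ be the curve of genus two given by $y^2=f_c(x)$.
For a function field $F=k(Y)$, let
\[
  A(F)=\{c\in\kb\setminus B \mid \text{there is a non-constant morphism } Y_{\kb}\to X_c\}.
\]
\end{define}

The regular differentials on $X_c$ are spanned by $dx/y$ and $x\,dx/y$.
Over an algebraically closed field, two curves of genus two are isomorphic if and only if
a M\"obius transformation carries the six branch points of one to those of the other.

\begin{lemma}\label{family}
Given a function field $F_0$ over $k$, we can choose $B$ and a finite set $\Sigma\supseteq B$
of rational numbers less than $-1$, such that:
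\begin{enumerate}
\item $A(F_0)$ is empty.
\item $A(F)$ is finite for every function field $F$ over $k$.
\item Over any algebraically closed field of characteristic zero,
  if $c\notin\Sigma$ and $X_c\cong X_{c'}$, then $c'=c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $B=\{0,1,2,3,m\}$ for an integer $m>3$.
A M\"obius transformation $\mu$ which permutes $B$
sends at least three elements of $\{0,1,2,3\}$ into $\{0,1,2,3\}$.
It therefore belongs to a finite set which does not depend on $m$.
For each non-identity $\mu$ in this set,
only finitely many $m$ satisfy $\mu(m)\in\{0,1,2,3,m\}$.
Thus, for large $m$, only the identity permutes $B$.

By Proposition~\ref{severi}, the curve of $F_0$ dominates
finitely many curves of genus two over $\kb$.
If $W$ is the branch set of one of them,
there are finitely many $\mu$ with $\mu(W)\supseteq\{0,1,2\}$.
A large $m$ lies in none of the resulting sets $\mu(W)$. This gives the first property.

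Fix such an $m$, and let $\calM$ be the finite set of M\"obius transformations
which send at least three elements of $B$ into $B$. They are defined over $\Q$.
If $X_c\cong X_{c'}$, then
\[
  \mu(B\cup\{c\})=B\cup\{c'\}
\]
for some $\mu$, and necessarily $\mu\in\calM$.
So each isomorphism class contains only finitely many $X_{c'}$,
and the second property follows from Proposition~\ref{severi}.

Let $\Sigma$ be the set of finite points of $\bigcup_{\mu\in\calM}\mu^{-1}(B)$.
If $c\notin\Sigma$ in the equation above, then $\mu(c)=c'$ and $\mu(B)=B$.
Hence $\mu$ is the identity and $c'=c$.
Finally, translating $B$ and $\Sigma$ by the same integer preserves all three properties,
so we can make every element of $\Sigma$ less than $-1$.
\end{proof}

We fix $F_0$, $B$ and $\Sigma$ for the rest of the paper.

\section{Prescribing the set $A(F)$}\label{sec-adding}

Fix a function field $F=k(Y)$ and an element $n\in k\setminus\Sigma$.
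We want to enlarge $A(F)$ by the single element $n$,
by adjoining a square root of $f_n(u)$ for a suitable $u\in F$.
We first let $u$ have indeterminate coefficients and differentiate with respect to them.
This determines all the curves $X_c$ which the resulting double cover dominates.
Then we specialize the coefficients to $k$.

\subsection{The generic function}

Let $\gamma$ be the genus of $Y$.
Choose a sum $D$ of distinct closed points of $Y$, of degree $d\geq 2\gamma+3$.
Then $D$ is very ample.
Let $e_1,\dots,e_N$ be a basis of its Riemann--Roch space $V$;
we have $1\in V$ and $N=d+1-\gamma\geq4$.
Let $K$ be an algebraic closure of $\kb(a_1,\dots,a_N)$,
where the $a_i$ are indeterminates, and put
\[
  u=a_1e_1+\dots+a_Ne_N\in F_K .
\]
The polar divisor of $u$ is exactly $D$. So $u$ has degree $d$ and simple poles.

We extend each $\delta\in\Der(K/\kb)$ to $F_K$ by letting it vanish on $F$.
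Since $Y$ is defined over $k$, this extension maps every local ring of $Y_K$ into itself.
In particular,
\begin{equation}\label{double-zero}
  \text{if $h\in F_K$ has a multiple zero at $Q$, then $\delta h$ vanishes at $Q$.}
\end{equation}
Moreover, the map
\begin{equation}\label{der-iso}
  \Der(K/\kb)\to V\otimes_k K,\qquad \delta\mapsto\delta u=\sum_i\delta(a_i)e_i
\end{equation}
is an isomorphism of $K$-vector spaces.

\begin{lemma}\label{simple}
The function $f_n(u)$ has $6d$ zeros on $Y_K$, all of them simple.
\end{lemma}

\begin{proof}
Choose $\delta$ with $\delta u=1$.
For each of the six roots $b$ of $f_n$ we have $\delta(u-b)=1$.
By \eqref{double-zero}, the $d$ zeros of $u-b$ are simple.
\end{proof}

\begin{lemma}\label{closed}
Let $k_1$ be an algebraically closed field with $\kb\subseteq k_1\subseteq K$,
of transcendence degree at most one over $\kb$.
Then $k_1(u)$ is algebraically closed in $F_K$.
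\end{lemma}

\begin{proof}
Otherwise $F_K$ contains a finite extension $k_1(Z)$ of $k_1(u)$ of degree at least two,
where $Z$ is a curve over $k_1$.
Then $u\colon Y_K\to\PP^1_K$ factors through $Z_K$.
By the Hurwitz formula, $Z\to\PP^1$ has at least two branch points $b_1,b_2\in\PP^1(k_1)$.
These are also branch points of $u$ on $Y_K$,
and they are finite because the poles of $u$ are simple.
So $u-b_i$ has a multiple zero $Q_i$, and $Q_1\neq Q_2$.

By \eqref{double-zero}, for every $\delta\in\Der(K/k_1)$
the function $\delta u=\delta(u-b_i)$ vanishes at $Q_1$ and at $Q_2$.
By \eqref{der-iso}, these functions form a subspace of $V\otimes_k K$ of codimension at most one.
But $D$ is very ample, so vanishing at $Q_1$ and $Q_2$ imposes two independent conditions.
This is a contradiction.
\end{proof}

\subsection{The generic double cover}

Let $w^2=f_n(u)$.
By Lemma~\ref{simple}, $F_K(w)$ is the function field of a double cover $C\to Y_K$.
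Let $\sigma$ be its involution.
Each $\delta\in\Der(K/\kb)$ extends uniquely from $F_K$ to $K(C)$,
and the extension commutes with $\sigma$.
Differentials of functions on $C$ are taken relative to $K$.

\begin{lemma}\label{local}
Let $c\in K\setminus B$, and let $x,y\in K(C)$ satisfy $y^2=f_c(x)$ and $x\notin K$.
Let $\delta\in\Der(K/\kb(c))$ and $j\in\{0,1\}$. Then:
\begin{enumerate}
\item The trace of $x^j\delta x/y$ from $K(C)$ to $F_K$ lies in $K$.
\item The differential
\[
  u^j\,\frac{\delta u\,dx-\delta x\,du}{wy}
\]
is regular on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a point of $C$, with local ring $\calO_Q$.
If $C\to Y_K$ is unramified at $Q$, choose a local parameter $s$ lying in $F_K$.
Then $\delta s\in\calO_Q$.
If it is ramified, choose a local parameter $s$ with $s^2\in F_K$.
Then $\delta s=\delta(s^2)/(2s)$ has at most a simple pole.

In both cases, consider the derivation
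\[
  \delta'=\delta-(\delta s)\frac{d}{ds}.
\]
It preserves $K[s]$.
Since $\calO_Q$ is a localization of an \'etale $K[s]$-algebra, $\delta'$ preserves $\calO_Q$.
The pair $(x,y)$ defines a morphism $C\to X_c$,
and $x^jdx/y$ is a regular differential on the curve $X_c$ over $\kb(c)$.
As $\delta'$ vanishes on $\kb(c)$, it follows that $x^j\delta'x/y\in\calO_Q$.
We can therefore write
\begin{equation}\label{local-x}
  \frac{x^jdx}{y}=h\,ds,\qquad \frac{x^j\delta x}{y}=h\,\delta s+r
  \qquad\text{with } h,r\in\calO_Q .
\end{equation}
So $x^j\delta x/y$ has at most simple poles at the ramification points, and no other poles.
The same holds for its trace.
But a non-zero element of $F_K$ has even order at each ramification point.
Hence the trace has no poles, which proves the first statement.

The same argument applies to the morphism $(u,w)\colon C\to X_n$ and gives
\[
  \frac{u^jdu}{w}=h_1\,ds,\qquad \frac{u^j\delta u}{w}=h_1\,\delta s+r_1
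  \qquad\text{with } h_1,r_1\in\calO_Q .
\]
Take $h$ and $r$ from \eqref{local-x} with exponent $0$.
The differential in the second statement is then
\[
  (h_1\,\delta s+r_1)\,h\,ds-(h\,\delta s+r)\,h_1\,ds=(r_1h-rh_1)\,ds,
\]
which is regular at $Q$.
\end{proof}

\begin{prop}\label{generic}
Let $c\in K\setminus B$. If $C$ dominates $X_c$, then $c\in A(F)\cup\{n\}$.
\end{prop}

\begin{proof}
Choose $x,y\in K(C)$ with $y^2=f_c(x)$ and $x\notin K$.
Let $k_1$ be the algebraic closure of $\kb(c)$ in $K$.
The space $\Der(K/k_1)$ has dimension at least $N-1\geq3$.

We first show that $x\in F_K$. Suppose that $\sigma x\neq x$.
By Lemma~\ref{local}, the traces of $\delta x/y$ and $x\,\delta x/y$
define a $K$-linear map $\Der(K/k_1)\to K^2$.
Choose a non-zero $\delta$ in its kernel, and put $v=\delta x/y$. Then
\[
  v+\sigma v=0,\qquad xv+(\sigma x)(\sigma v)=0 .
\]
It follows that $v=0$, so $\delta x=0$.
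Thus $\delta$ also vanishes on
\[
  \Delta=(x-\sigma x)^2\in F_K^* .
\]
Since $(x-\sigma x)/w$ is fixed by $\sigma$, the quotient $\Delta/f_n(u)$ is a square in $F_K$.
Let $Q$ be a zero of $f_n(u)$ on $Y_K$.
By Lemma~\ref{simple}, we have $\Delta=f_n(u)^m e$,
where $m$ is odd and $e$ is a unit at $Q$. Therefore
\[
  0=\frac{\delta\Delta}{\Delta}=m\,\frac{f_n'(u)\,\delta u}{f_n(u)}+\frac{\delta e}{e}.
\]
The last term is regular at $Q$, and $f_n'(u)$ is a unit there.
Hence $\delta u$ vanishes at $Q$.
This gives $6d$ zeros of $\delta u$, whereas a non-zero element of $V\otimes_k K$ has at most $d$.
So $\delta u=0$, and $\delta=0$ by \eqref{der-iso}, a contradiction.

If $y$ also lies in $F_K$, then $Y_K$ dominates $X_c$.
By Proposition~\ref{constructible}, this condition on $c$ is constructible over $\kb$.
Its solutions in $\kb$ form the finite set $A(F)$, so it has no further solutions in $K$.
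Thus $c\in A(F)$.

It remains to consider the case $x\in F_K$ and $y\notin F_K$.
Then $\sigma y=-y$, so $wy\in F_K$.
For $\delta\in\Der(K/k_1)$, put
\[
  \omega=\frac{\delta u\,dx-\delta x\,du}{wy}.
\]
This is a differential on $Y_K$.
By Lemma~\ref{local}, both $\omega$ and $u\omega$ become regular on $C$,
so they are regular on $Y_K$.
If $\omega\neq0$, then $u$ is a quotient of two regular differentials
and has degree at most $2\gamma-2$.
Since $u$ has degree $d$, we must have $\omega=0$.

Putting $\lambda=dx/du$, we have shown that $\delta x=\lambda\,\delta u$
for all $\delta\in\Der(K/k_1)$.
The same equation holds for the $K$-derivation $d/du$.
Together, these derivations span $\Der(F_K/k_1)$ over $F_K$.
So every derivation of $F_K$ over $k_1(u)$ vanishes on $x$.
In characteristic zero, this means that $x$ is algebraic over $k_1(u)$.
Then so is $wy$, because its square is $f_n(u)f_c(x)$.

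By Lemma~\ref{closed}, both $x$ and $wy$ lie in $k_1(u)$.
Hence $x$ and $y$ lie in $k_1(u,w)$, which is the function field of $X_n$ over $k_1$.
We obtain a non-constant morphism $X_n\to X_c$.
Both curves have genus two, so it is an isomorphism by the Hurwitz formula.
Since $n\notin\Sigma$, Lemma~\ref{family} gives $c=n$.
\end{proof}

\subsection{Specialization}

\begin{prop}\label{one-step}
There is a function field $F'$ over $k$, quadratic over $F$, such that
$A(F')=A(F)\cup\{n\}$.
\end{prop}

\begin{proof}
For a point $\alpha$ of affine $N$-space, put $u_\alpha=\sum_i\alpha_ie_i$.
By Lemma~\ref{simple}, there is a dense open subset $U$ of affine $N$-space over $\kb$
on which $f_n(u_\alpha)$ has $6d$ simple zeros.
After shrinking $U$, the equations $w^2=f_n(u_\alpha)$ define
a smooth projective family $(C_\alpha)$ of double covers of $Y_{\kb}$.
Its geometric generic fibre is $C$.

Consider the set of $\alpha\in U$ for which $C_\alpha$ dominates some $X_c$
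with $c$ outside the finite set $B\cup A(F)\cup\{n\}$.
It is constructible, by Proposition~\ref{constructible} and Chevalley's theorem.
By Proposition~\ref{generic} it does not contain the generic point, so it is not Zariski dense.
Since $k$ is infinite, we can choose $\alpha\in k^N$ in $U$ and outside this set.

Let $F'=F\bigl(\sqrt{f_n(u_\alpha)}\bigr)$.
The function $f_n(u_\alpha)$ is not a square in $F_{\kb}$,
so $F'$ is a function field over $k$, quadratic over $F$.
By the choice of $\alpha$ we have $A(F')\subseteq A(F)\cup\{n\}$.
The opposite inclusion holds because $C_\alpha$ dominates both $Y_{\kb}$ and $X_n$.
\end{proof}

\begin{theorem}\label{prescribe}
For every finite subset $S$ of $k\setminus\Sigma$,
there is a quadratic tower $F$ over $F_0$ with $A(F)=S$.
In particular, this holds for every finite subset of $\N$.
\end{theorem}

\begin{proof}
We have $A(F_0)=\emptyset$. Apply Proposition~\ref{one-step} once for each element of $S$.
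\end{proof}

\section{Undecidability}\label{sec-undec}

In this section we evaluate formulas in $F_{\kb}$.
If $k$ is algebraically closed, this is $F$ itself.
If $k$ is real closed, it is $F(\sqrt{-1})$.
Writing its elements as pairs of elements of $F$,
we can then translate sentences about $F_{\kb}$ into sentences about $F$,
effectively and independently of $F$.
This translation is understood below.

Consider the formulas
\begin{align*}
  \con(x) &:\quad (\exists y)\bigl(y^2=g(x)(x+1)\bigr),\\
  \num(c) &:\quad \con(c)\ \wedge\ g(c)\neq0\ \wedge\
     (\exists x,y)\bigl(\neg\con(x)\ \wedge\ y^2=g(x)(x-c)\bigr),
\end{align*}
and the sentence
\[
  \Phi:\quad(\forall x)\bigl(\con(x)\rightarrow\con(x+1)\bigr).
\]

\begin{lemma}\label{define}
Let $F$ be a function field over $k$.
\begin{enumerate}
\item If $-1\notin A(F)$, then $\Phi$ holds.
\item If $\Phi$ holds, then $\con$ defines $\kb$ and $\num$ defines $A(F)$.
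\end{enumerate}
\end{lemma}

\begin{proof}
Every element of $\kb$ satisfies $\con$.
A non-constant element satisfying $\con$ gives a non-constant morphism to $X_{-1}$.
So if $-1\notin A(F)$, then $\con$ defines $\kb$, and $\Phi$ holds.

Now assume $\Phi$, and suppose that a non-constant $x$ satisfies $\con$.
Then $f_{-1}(x+m)$ is a square in $F_{\kb}$ for every $m\in\N$.
The least root of $f_{-1}(T+m)$ is simple and is not a root of $f_{-1}(T+m')$ for any $m'<m$.
Hence these elements are independent modulo squares in $\kb(x)$.
This is impossible, since $F_{\kb}$ is finite over $\kb(x)$.
So $\con$ defines $\kb$, and then $\num$ expresses the definition of $A(F)$.
\end{proof}

We need two results from logic.
By the theorem of Davis, Putnam, Robinson and Matiyasevich (\cite{matiyasevich}),
the set of integer polynomials having no zero in natural numbers is not r.e.
By a theorem of Lavrov (\cite{lavrov}; see also \cite{eltt}),
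no recursive set of sentences in the language of graphs contains
all sentences true in every graph while excluding all sentences false in some finite graph.
Here a graph is a non-empty set with a symmetric irreflexive relation.

\begin{theorem}\label{main}
Let $\calK$ be a class of function fields over $k$
which contains all quadratic towers over $F_0$.
Then $\Th(\calK)$ is hereditarily undecidable and is not r.e.
\end{theorem}

\begin{proof}
Let $\Psi$ be the sentence
\[
  \Phi\ \wedge\ (\forall c)\bigl(\num(c)\wedge c\neq0\rightarrow\num(c-1)\bigr).
\]
Suppose that $\Psi$ holds for a function field $F$.
Then $\num$ defines the finite set $A(F)$.
If some $c\in A(F)$ were not in $\N$, then $A(F)$ would contain all of $c,c-1,c-2,\dots$.
Hence $A(F)\subseteq\N$.
Conversely, for every $m\in\N$, Theorem~\ref{prescribe} gives an $F\in\calK$
with $A(F)=\{0,1,\dots,m\}$.
By Lemma~\ref{define}, $\Psi$ holds for this $F$ and $\num$ defines $\{0,1,\dots,m\}$.

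It follows that a polynomial $P\in\Z[z_1,\dots,z_r]$ has no zero in $\N^r$ if and only if
\[
  \Psi\ \rightarrow\ (\forall z_1,\dots,z_r)
  \bigl(\num(z_1)\wedge\dots\wedge\num(z_r)\rightarrow P(z_1,\dots,z_r)\neq0\bigr)
\]
belongs to $\Th(\calK)$. Therefore $\Th(\calK)$ is not r.e.

For hereditary undecidability, call $c$ a \emph{vertex} if $\num(c)\wedge\num(c+1)$ holds.
Call two distinct vertices $c,c'$ \emph{adjacent} if $\num(c+c')$ holds.
In any commutative ring this defines a graph, provided that a vertex exists.
For a sentence $\varphi$ about graphs, let $\varphi^*$ say:
if there is a vertex, then this graph satisfies $\varphi$.
If $\varphi$ holds in all graphs, then $\varphi^*$ follows from the field axioms.

Now take a finite graph $G$ on $\{1,\dots,m\}$, and put
\[
  S=\{10^i,\ 10^i+1\mid 1\leq i\leq m\}\ \cup\ \{10^i+10^j\mid \{i,j\}\text{ is an edge of }G\}.
\]
Choose $F\in\calK$ with $A(F)=S$. By Lemma~\ref{define}, $\num$ defines $S$.
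Reading decimal expansions, we see that the vertices are the numbers $10^i$
and that the graph defined above is isomorphic to $G$.
So if $\varphi$ fails in some finite graph, then $\varphi^*\notin\Th(\calK)$.

Let $\Theta$ be the conjunction of the field axioms,
and let $\mathcal T\subseteq\Th(\calK)$ be deductively closed.
The set of $\varphi$ for which $\Theta\rightarrow\varphi^*$ belongs to $\mathcal T$
contains every sentence true in all graphs, and no sentence false in a finite graph.
By Lavrov's theorem this set is not recursive. Hence $\mathcal T$ is undecidable.
\end{proof}

\end{document}
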